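\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Hsm}{\mathrm{Hilb}^{\mathrm{sm}}}
\newcommand{\brk}{\underline{\mathbf{r}}}
\newcommand{\crk}{\mathrm{cr}}
\newcommand{\srk}{\mathrm{sr}}
\newcommand{\bVSP}{\underline{\mathrm{VSP}}}

\title{Vanishing Hessian, wild forms and apolar quadrics}
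\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Micha\l{}ek and Ventura proved that a concise form of minimal border rank is wild exactly when its Hessian vanishes. We give a short proof of their theorem, in every degree $d\geq 3$ and any number of variables. It consists of two dimension counts and the semicontinuity of matrix rank. The main observation is that a nonzero Hessian forces the ideal of a limiting scheme to be generated by quadrics apolar to the form. The same argument applies to higher Hessians, and determines the border variety of sums of powers of every non-wild concise form of minimal border rank.
\end{abstract}

\maketitle

\section{Introduction}

A sum of $r$ powers of linear forms can be degenerated in two ways. Taking a limit of the sum leads to the border rank $\brk$. Taking a flat limit of the $r$ points, and then its span, leads to the smoothable rank $\srk$. If all finite schemes are allowed, one obtains the cactus rank $\crk$. Buczy\'nska and Buczy\'nski \cite{bb15} found a cubic with $\srk>\brk$, and called such forms \emph{wild}. Their cubic has vanishing Hessian. Following a remark of Ottaviani, Huang, Micha\l{}ek and Ventura showed that this is a general phenomenon.

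\begin{theo}[{\cite[Theorems 3.4 and 4.9]{HMV}}]
For a concise form $F$ of degree $d\geq 3$ and minimal border rank,
\[
\Hess(F)=0 \iff \crk(F)>\brk(F) \iff \srk(F)>\brk(F) \iff F \text{ is wild}.
\]
\end{theo}

The purpose of this article is to give a simpler proof.

In \cite{HMV}, the implication from vanishing Hessian to wildness rests on a study of saturations and of algebraic independence. Dias and Gondim \cite{DG} extended this approach to other classes of forms. A quicker route is now available, since concise forms of minimal cactus rank are known to be evaluation tensors of Gorenstein algebras; see \cite{JJ, FOS}. Our Proposition~\ref{easy} is a graded version of that argument, reduced to one dimension count.

The converse is the harder half, because a smoothable scheme has to be produced. The original proof builds an algebra from $F$, using Strassen's equations and the End-closed condition \cite{LM}, and identifies $F$ with its $d$-way structure tensor. It then shows that the algebra is Gorenstein, obtains smoothability from a theorem of Bl\"aser and Lysikov \cite{BL}, and embeds the spectrum in projective space. Jelisiejew, Landsberg and Pal \cite[Theorem 9.2]{JLP} proved an analogue for $3$-way tensors, in which the algebra arises intrinsically as the $111$-algebra, or centroid. This method has been carried over to higher order and to symmetric tensors \cite{JJ, FOS, BJR}. All the proofs of the converse that we know first construct an algebra from the tensor and then show that it is smoothable.

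We start instead from a limit $R$ of reduced schemes, so that there is no algebra to construct and no smoothability to prove. By semicontinuity, $R$ lies on many quadrics that annihilate $F$. If the Hessian is nonzero at a vector $u$, these quadrics rewrite every product of two linear forms as a multiple of $u$. Comparing with the length of $R$, we find that they generate its ideal. Hence the whole ideal annihilates $F$.

Some of the ingredients have precedents. The semicontinuity step, Lemma~\ref{limit}, is the idea of border apolarity \cite{bb21}, used in a single degree. Limiting schemes are known to be apolar when $d\geq\brk(F)-1$; see \cite[Proposition 2.5]{bb14}. Propagating information from one degree to all higher ones by means of a linear form is familiar from the regularity criterion of Bayer and Stillman \cite{BS}. The ideal generated by the apolar quadrics is studied for cubics in \cite{bb15, HMV}. Closest to our argument is a result of Ma\'ndziuk and Ventura \cite[Corollary 7.9]{MV}: for $F$ as in the theorem, in $n+1$ variables and with nonzero Hessian, this ideal is saturated and is the only point of the border variety of sums of powers, provided that $d=3$ or $d\geq n+2$. They deduce this from the theorem above. Our contribution is the direct argument of Proposition~\ref{quadrics}, which yields both results, with no such restriction on $d$.

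The proof extends beyond minimal border rank, with the higher Hessians of \cite{MW} in place of the usual one.

\begin{theo}
Let $k\geq 1$, and let $F$ be a form of degree $d\geq 2k+1$ whose border rank equals the rank of its $k$-th catalecticant. Then $F$ is wild if and only if $\Hess^k(F)=0$.
\end{theo}

\medskip
\noindent{\bf Structure of the paper.}
\smallskip

In \S\ref{prelim}, we fix notation and state the two textbook facts on finite schemes that we use. The two halves of the main theorem are proved in \S\ref{wildness} and \S\ref{limiting}. The extension to higher Hessians and the other consequences are in \S\ref{further}, on which the main proof does not depend.

\section{Preliminaries}\label{prelim}

Let $V$ be a complex vector space with basis $y_0,\ldots,y_n$ and dual basis $x_0,\ldots,x_n$. The ring $T=S^\bullet V=\CC[y_0,\ldots,y_n]$ acts on $S^\bullet V^*=\CC[x_0,\ldots,x_n]$ by $y_i\circ G=\partial G/\partial x_i$. The points of $\PP^n=\mathrm{Proj}\,T$ are the classes $[L]$ of nonzero elements $L\in V^*$. We write $\II_R\subset T$ for the saturated ideal of a subscheme $R\subset\PP^n$, and $(Q)$ for the ideal generated by a subspace $Q\subset T$.

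Throughout, $F\in S^dV^*$ is a nonzero form of degree $d\geq 3$. We put $\Ann(F)=\{h\in T \mid h\circ F=0\}$ and $\Hess(F)=\det(y_iy_j\circ F)$. The form $F$ is \emph{concise} if $\Ann(F)_1=0$. A scheme $R$ is \emph{apolar} to $F$ if $\II_R\subset\Ann(F)$. For $h\in T_j$ with $j\leq d$, one has $h\circ L^d=\frac{d!}{(d-j)!}\,h(L)L^{d-j}$. Hence the reduced scheme $\{[L_1],\ldots,[L_r]\}$ is apolar to every linear combination of the $L_i^d$.

Let $\Hsm_r$ be the closure of the locus of $r$ distinct points in the Hilbert scheme of $\PP^n$. Its points are the \emph{smoothable} schemes of length $r$.

\begin{definition}[{\bf Ranks and wildness}]
The \emph{border rank} $\brk(F)$ is the least $r$ such that $F$ lies in the Zariski closure of the set of forms $\sum_{i=1}^r\lambda_iL_i^d$, with $\lambda_i\in\CC$ and the $[L_i]$ distinct. It is \emph{minimal} if it equals $n+1$. The \emph{cactus rank} $\crk(F)$ is the least length of a finite scheme apolar to $F$, and the \emph{smoothable rank} $\srk(F)$ is the least length of a smoothable one. The form $F$ is \emph{wild} if $\srk(F)>\brk(F)$.
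\end{definition}

We use the following standard facts; see \cite[Theorem 1.69]{ik} and \cite[Chapter 5]{FGA}.
\begin{enumerate}
\item[(A)] If $R$ is finite of length $r$, then $\dim(T/\II_R)_j\leq r$ for all $j$, with equality for $j\gg0$. A linear form vanishing at no point of $R$ is a nonzerodivisor on $T/\II_R$.
\item[(B)] The variety $\Hsm_r$ is projective and its universal family is finite and flat. Thus the restriction maps $T_j\to H^0(\mathcal O_R(j))$, whose kernels are the spaces $(\II_R)_j$, form a map of vector bundles on $\Hsm_r$.
\end{enumerate}

The Hessian enters through the linear maps
\[
H_u\colon V\longrightarrow V^*,\qquad a\longmapsto u^{d-2}a\circ F \qquad (u\in V).
\]
Since $u^e\circ G=e!\,G(u)$ for every form $G$ of degree $e$, the matrix of $H_u$ is $(d-2)!$ times the Hessian matrix of $F$ at $u$. Therefore
\begin{equation}\label{hess}
\Hess(F)(u)\neq0\iff H_u \text{ is bijective}.
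\end{equation}

\section{Wildness}\label{wildness}

\begin{proposition}\label{easy}
If $F$ is concise and $\crk(F)\leq n+1$, then $\Hess(F)\neq0$.
\end{proposition}

\begin{proof}
Let $R$ be an apolar scheme of length at most $n+1$, and let $u\in V$ be a nonzerodivisor on $T/\II_R$. By conciseness $(\II_R)_1=0$, so the image of $u^{d-2}V$ in $(T/\II_R)_{d-1}$ has dimension $n+1$. By (A) this image is the whole space:
\[
T_{d-1}=u^{d-2}V+(\II_R)_{d-1}.
\]
Applying both sides to $F$ gives $T_{d-1}\circ F=H_u(V)$. Now $T_{d-1}\circ F=V^*$, because a vector $a\in V$ that annihilates $T_{d-1}\circ F$ satisfies $a\circ F=0$, and so is zero. Thus $H_u$ is bijective, and \eqref{hess} applies.
\end{proof}

\section{The limiting scheme and its quadrics}\label{limiting}

We first choose a limiting scheme that shares many equations with $\Ann(F)$. The main theorem needs only the case $j=2$.

\begin{lemma}\label{limit}
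Let $r=\brk(F)$ and $1\leq j\leq d$. There is a smoothable scheme $R$ of length $r$ such that $(\II_R\cap\Ann(F))_j$ has codimension at most $r$ in $T_j$.
\end{lemma}

\begin{proof}
For $(R,G)\in\Hsm_r\times S^dV^*$, the space $(\II_R\cap\Ann(G))_j$ is the kernel of
\[
T_j\longrightarrow H^0(\mathcal O_R(j))\oplus S^{d-j}V^*,\qquad h\longmapsto(h|_R,\ h\circ G).
\]
By (B), the set of pairs for which this map has rank at most $r$ is closed, and so is its projection to $S^dV^*$. The projection contains every $G=\sum_{i=1}^r\lambda_iL_i^d$ with the $[L_i]$ distinct: for $R=\{[L_1],\ldots,[L_r]\}$ the kernel is $(\II_R)_j$, of codimension at most $r$. Hence the projection contains $F$.
\end{proof}

\begin{proposition}\label{quadrics}
Suppose $\Hess(F)\neq0$. Let $R$ be a scheme of length $n+1$ such that $Q=(\II_R\cap\Ann(F))_2$ has codimension at most $n+1$ in $T_2$. Then $\II_R=(Q)$. In particular, $R$ is apolar to $F$.
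\end{proposition}

\begin{proof}
Choose $u\in V$ with $H_u$ bijective. If $a\in V$ and $ua\in\Ann(F)$, then $H_u(a)=0$ because $d\geq3$, and so $a=0$. Counting dimensions, we get
\[
T_2=uV\oplus Q.
\]
Modulo $Q$, a product of two linear forms can therefore be replaced by $u$ times a linear form. Doing so repeatedly gives
\begin{equation}\label{reduce}
T_j=u^{j-1}V+(Q)_j\qquad\text{for all } j\geq1.
\end{equation}
As $Q\subset\II_R$, the maps
\[
\mu_j\colon V\longrightarrow(T/\II_R)_j,\qquad a\longmapsto u^{j-1}a,
\]
are surjective. For $j\gg0$ both spaces have dimension $n+1$, so $\mu_j$ is injective. Since $\ker\mu_j\subset\ker\mu_{j+1}$, every $\mu_j$ is injective.

Now let $h\in(\II_R)_j$, and use \eqref{reduce} to write $h=u^{j-1}a+q$ with $a\in V$ and $q\in(Q)$. Then $\mu_j(a)=0$, so $a=0$ and $h\in(Q)$.
\end{proof}

\begin{theorem}\label{main}
Let $F$ be a concise form of degree $d\geq3$ with $\brk(F)=n+1$. Then
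\[
\Hess(F)=0\iff\crk(F)>n+1\iff\srk(F)>n+1\iff F\text{ is wild}.
\]
If $\Hess(F)\neq0$, then $\crk(F)=\srk(F)=n+1$.
\end{theorem}

\begin{proof}
Conciseness and (A) in degree one give $n+1\leq\crk(F)\leq\srk(F)$. If $\Hess(F)=0$, then $\crk(F)>n+1$ by Proposition~\ref{easy}. If $\Hess(F)\neq0$, then the smoothable scheme given by Lemma~\ref{limit} for $j=2$ is apolar to $F$ by Proposition~\ref{quadrics}, so $\srk(F)\leq n+1$. The last equivalence is the definition of wildness.
\end{proof}

The next example shows what goes wrong in Proposition~\ref{quadrics} when the Hessian vanishes.

\begin{example}[{\bf The Perazzo cubic}]
Let $F=x_0x_3^2+x_1x_3x_4+x_2x_4^2$, which is the wild cubic of \cite{bb15} in suitable coordinates. The space $\Ann(F)_2$ has codimension $5$. It annihilates the partial derivatives $x_3^2$, $x_3x_4$, $x_4^2$, so it vanishes on the line $y_0=y_1=y_2=0$. Any five points on this line therefore satisfy the condition on $Q$. They are not apolar to $F$, since their ideal contains $y_0$.
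\end{example}

\section{Higher Hessians, Lefschetz property and $\bVSP$}\label{further}

Let $A=T/\Ann(F)$, so that $\dim A_k$ is the rank of the $k$-th catalecticant $T_k\to S^{d-k}V^*$ of $F$. For $2k\leq d$ and a basis $\{\alpha_i\}$ of $A_k$, put $\Hess^k(F)=\det(\alpha_i\alpha_j\circ F)$. The pairing $(\alpha,\beta)\mapsto\alpha\beta\circ F$ on $A_k\times A_{d-k}$ is perfect. As in \eqref{hess}, it follows that $\Hess^k(F)(u)\neq0$ exactly when $u^{d-2k}\colon A_k\to A_{d-k}$ is bijective; this is the criterion of \cite[Theorem 3.1]{MW}. The algebra $A$ has the \emph{Strong Lefschetz Property} (SLP) if some $u$ makes these maps bijective for all $0\leq k\leq d/2$.

Under the hypotheses of the next theorem, Dias and Gondim \cite[\S2]{DG} showed that $\Hess^k(F)=0$ forces the Waring rank to exceed $r$. They also obtained lower bounds on the cactus rank when $\Ann(F)_k=0$ \cite[\S3]{DG}.

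\begin{theorem}\label{higher}
Let $k\geq1$ and $d\geq2k+1$, and suppose $\brk(F)=\dim A_k=r$. Then
\[
\Hess^k(F)=0\iff\crk(F)>r\iff\srk(F)>r.
\]
\end{theorem}

\begin{proof}
Let $W\subset T_k$ be a complement of $\Ann(F)_k$. It has dimension $r$, and takes the place of $V$ in the previous proofs.

Suppose $R$ is apolar to $F$ and has length at most $r$. Let $u\in V$ be a nonzerodivisor on $T/\II_R$. Since $W\cap\II_R=0$, fact (A) gives $T_{d-k}=u^{d-2k}W+(\II_R)_{d-k}$. So $u^{d-2k}\colon A_k\to A_{d-k}$ is surjective, hence bijective, and $\Hess^k(F)\neq0$.

Conversely, suppose $\Hess^k(F)(u)\neq0$. Then $u\colon A_k\to A_{k+1}$ is injective, because $d-2k\geq1$. Take $R$ from Lemma~\ref{limit} with $j=k+1$, and put $Q=(\II_R\cap\Ann(F))_{k+1}$. Counting dimensions gives $T_{k+1}=uW\oplus Q$. In particular $VW\subset uW+Q$, and by induction
\[
T_j=u^{j-k}W+(Q)_j\qquad\text{for all } j\geq k+1.
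\]
The surjections $u^{j-k}\colon W\to(T/\II_R)_j$ are injective for $j\gg0$ by (A), hence also for $j=d$. It follows that $(\II_R)_d=(Q)_d\subset\Ann(F)$. If $h\in(\II_R)_j$ with $j<d$, then $T_{d-j}h$ annihilates $F$, so $h$ does too. Thus $R$ is apolar to $F$, and $\crk(F)\leq\srk(F)\leq r$.
\end{proof}

We return to minimal border rank. The border variety of sums of powers $\bVSP(F,n+1)$ consists of the homogeneous ideals $\JJ\subset\Ann(F)$ that are limits of ideals of $n+1$ linearly independent points in the multigraded Hilbert scheme. For each of them, $T/\JJ$ has Hilbert function $(1,n+1,n+1,\ldots)$. The variety is nonempty when $\brk(F)\leq n+1$, by \cite[Theorem 3.15]{bb21}. Below, the equivalence of (i) and (ii) is stated in \cite{HMV} for $d=3,4$, and that of (i) and (iii) is proved in \cite{MV} for $d=3$ and $d\geq n+2$.

\begin{corollary}\label{vsp}
For a concise form $F$ of minimal border rank and any degree $d\geq3$, the following are equivalent:
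\begin{enumerate}
\item[(i)] $F$ is not wild;
\item[(ii)] $A$ has the SLP;
\item[(iii)] the ideal $(\Ann(F)_2)$ is saturated and is the only point of $\bVSP(F,n+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (ii) gives $\Hess(F)\neq0$, and (iii) gives $\crk(F)\leq n+1$. So each implies (i), by Theorem~\ref{main}.

Assume (i). Choose $u$ with $F(u)\neq0$ and $\Hess(F)(u)\neq0$, and take $R$ and $Q$ as in Lemma~\ref{limit} and Proposition~\ref{quadrics}. By \eqref{reduce}, $A_j=u^{j-1}A_1$ for $j\geq1$. So $u^{d-2k}\colon A_k\to A_{d-k}$ is surjective, hence bijective, for $1\leq k\leq d/2$. For $k=0$ it is bijective because $F(u)\neq0$. This proves (ii).

From $T_2=uV\oplus Q$ and $uV\cap\Ann(F)=0$ we get $Q=\Ann(F)_2$. Thus $(\Ann(F)_2)=\II_R$ is saturated. Since the $\mu_j$ are bijective, $T/\II_R$ has Hilbert function $(1,n+1,n+1,\ldots)$. Any $\JJ\in\bVSP(F,n+1)$ has $\JJ_2=Q$ for dimension reasons. It therefore contains $\II_R$, and equals it because the Hilbert functions agree. This proves (iii).
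\end{proof}

\begin{remark}[{\bf Structure tensors}]
The algebra on which the proof in \cite{HMV} is based can be read off afterwards. In the situation above, $u$ is a nonzerodivisor on $T/\II_R$, so $B=T/(\II_R+(u-1))$ is the coordinate ring of the smoothable scheme $R$. By \eqref{reduce}, the map $V\to B$ is bijective. Define $e\colon B\to\CC$ by $e(a)=u^{d-1}a\circ F$ for $a\in V$. Then \eqref{reduce} in degree $d$ gives
\[
a_1\cdots a_d\circ F=e(a_1\cdots a_d)\qquad\text{for } a_1,\ldots,a_d\in V,
\]
where the product on the right is taken in $B$. In particular, the pairing $e(ab)=b\circ H_u(a)$ is perfect. So $B$ is Gorenstein, and $F$ is isomorphic to its $d$-way structure tensor, as in \cite[Proposition 4.8]{HMV}.
\end{remark}

\end{document}
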